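# Exact contribution incentives of the Nash product rule

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brandl, Brandt, Greger, Peters, Stricker and Suksompong proved that, under the Nash product rule, an extra donation benefits the donor at least as much as spending it on her worst acceptable project. They conjectured a stronger bound and asked whether efficiency and contribution incentives characterize the rule. We prove the conjecture and extend it to coalitions. We then determine the exact worst-case return on a donation, allowing the other donors to have nonlinear gross-substitutes utilities. For CES utilities with exponent $\rho\le1$, the conjectured property holds precisely when $\rho\ge0$. We also find the best guarantee that any efficient mechanism can offer in terms of a donor's two outside options. Finally, we answer the characterization question negatively, and show that the coalitional property does yield a characterization.

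## 1. Background and results

### The model

Let $A$ be a finite set of projects and $N$ a finite set of agents. An allocation is a vector $x\in\mathbb R_+^A$, and $|x|$ denotes the sum of its coordinates. Agent $i$ has a utility function $u_i$ and contributes $C_i\ge0$. A *mechanism* maps each $C\in\mathbb R_+^N$ to an allocation $f(C)$ with $|f(C)|=|C|$. A *Nash outcome* for $C$ maximizes
$$\sum_{i:C_i>0}C_i\log u_i(x)\qquad\text{subject to }|x|=|C|.$$
By strict concavity of the logarithm, each contributor has the same utility in all Nash outcomes.

Unless stated otherwise, utilities are linear: $u_i(x)=\sum_a u_{ia}x_a$, with nonnegative coefficients that are not all zero. Let $u_i^*$ be the largest coefficient and $u_i^\circ$ the smallest positive one. An *approval* utility has coefficients in $\{0,1\}$. An agent is *single-minded* if her utility is $x_a$ for one project $a$.

A mechanism is:

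- *efficient* if its outcome is always Pareto optimal for the contributors;
- *decomposable* if its outcome can always be paid for with each agent spending her contribution only on projects she values positively;
- *homogeneous* if $f(tC)=tf(C)$ for all $t>0$.

### Previous results

Aziz, Bogomolnaia and Moulin [2] proved strict participation for the Nash rule with approval utilities. The main theorem of Brandl et al. [1, Theorem 3] strengthens this to *contribution incentive-compatibility*:
$$u_i(f(C+\varepsilon e_i))\ge u_i(f(C))+\varepsilon u_i^\circ. \tag{CIC}$$
They also show that no efficient mechanism achieves this with $u_i^*$ in place of $u_i^\circ$ [1, Proposition 2].

When $u_i(x)>0$, define the *proportional spending* vector
$$w_i(x)_a=u_{ia}x_a/u_i(x).$$
This rule goes back to Cover [3] and Guerdjikova and Nehring [4]. On the basis of experiments, Brandl et al. [1, Section 5] conjectured that the Nash rule satisfies
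$$u_i(f(C+\varepsilon e_i))\ge u_i\big(x+\varepsilon w_i(x)\big),\qquad x=f(C). \tag{P}$$
(Their printed normalizing constant has an extra factor $1/|C|$. We use the constant forced by their requirement that the added allocation have total $\varepsilon$.) They also suggest that efficiency and (CIC) may characterize the Nash rule.

Later work on incentives treats different questions. For Leontief utilities, the Nash rule is group-strategyproof and contributing more is strictly beneficial [5]. For concave utilities, misreporting preferences gains at most a factor of two [6]. To my knowledge, (CIC) is still the best known bound on the return to a contribution, and both questions of [1] have remained open.

### New results

The first theorem compares any two contribution profiles.

**Theorem 1 (the conjecture, for coalitions).** *Let $x$ and $y$ be Nash outcomes for profiles $C$ and $C+E$, where $E\in\mathbb R^N$. Suppose $u_i(x)>0$ whenever $E_i\ne0$, and put $\sigma_a=\sum_{i:E_i\neq0}E_iu_{ia}/u_i(x)$. Then*
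$$\sum_{i:E_i\ne0}E_i\,\frac{u_i(y)-u_i(x)}{u_i(x)}\ \ge\ \sum_a x_a\sigma_a^2. \tag{1}$$
*In particular, the Nash rule satisfies* (P).

To interpret (1), let $E\ge0$ and let $z=x+\sum_jE_jw_j(x)$ be the result of spending the extra money proportionally, outside the mechanism. Since $z_a=x_a(1+\sigma_a)$, inequality (1) says
$$\sum_{i:E_i>0}E_i\,\frac{u_i(y)-u_i(z)}{u_i(x)}\ge0. \tag{2}$$
Thus no coalition can obtain a Pareto improvement for its members by bypassing the mechanism in this way. For $E=\varepsilon e_i$, this is (P).

The conjectured bound can itself be improved. For a linear utility $u$, an allocation $b$ and $t>0$, define
$$R_u(b,t)=\min\Big\{r\ge tu^*:\ \sum_{a:b_a>0}\frac{b_au_a}{r-tu_a}\le1\Big\},$$
where a zero denominator makes the sum infinite. Put $R_u(b,0)=u(b)$.

In the next two theorems, the other agents may have *substitute utilities*. These are the homogeneous concave gross-substitutes utilities defined in Section 3. They include linear and Cobb–Douglas utilities.

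**Theorem 2 (the exact guarantee).** *Let agent $i$ have a linear utility $u$, and let the other agents have substitute utilities and fixed contributions. Let $x$ and $y$ be Nash outcomes when $i$ contributes $c$ and $t$, respectively. Put $b=x-c\,w_i(x)$, with $b=x$ if $c=0$. Then $b\ge0$ and*
$$u(y)\ge R_u(b,t)\ \text{ if }t>c,\qquad u(y)\le R_u(b,t)\ \text{ if }t<c.$$
*Both bounds are best possible for every such $x,u,c,t$. Namely, replace the other agents by single-minded agents contributing $b_a$ for each project $a$. Then $x$ is still a Nash outcome at $c$, and agent $i$ obtains exactly $R_u(b,t)$ at every $t$.*

For example, suppose a newcomer with $u=(1,3)$ adds one unit when the outcome is $x=(1,1)$. The theorem of [1] guarantees utility $5$, the conjecture guarantees $6.5$, and the exact guarantee is $4+\sqrt7\approx6.65$. The improvement over the conjecture can be unbounded. For $x=(1,0)$ and $u=(1,L)$ with $L\ge2$, the three guarantees are $2$, $2$ and $L$.

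A *CES utility* with exponent $\rho\le1$ is $u(x)=(\sum_a\alpha_ax_a^\rho)^{1/\rho}$, where $\alpha\ge0$ is nonzero and terms with $\alpha_a=0$ are omitted. For $\rho=0$ it is $\prod_ax_a^{\alpha_a}$, with $|\alpha|=1$. Its proportional spending vector is
$$w(x)_a=\alpha_ax_a^\rho\Big/\sum_{a'}\alpha_{a'}x_{a'}^\rho.$$
Linear utilities are the case $\rho=1$.

**Theorem 3 (nonlinear donors).** *If agent $i$ has a CES utility with $0\le\rho\le1$ and all other agents have substitute utilities, then the Nash rule satisfies* (P) *for $i$ whenever $u_i(x)>0$. For every $\rho<0$, property* (P) *fails in an instance with two projects and two CES agents of exponent $\rho$.*

We now return to linear utilities and consider arbitrary mechanisms. An agent has two outside options. By abstaining she obtains $U=u_i(f(C_{-i},0))$, and her money spent on its own yields $M=C_iu_i^*$.

**Theorem 4 (optimality among efficient mechanisms).** *Let $\phi:\mathbb R_+^2\to\mathbb R_+$ be nondecreasing and homogeneous of degree one, with $\phi(0,1)>0$. Every linear instance admits an efficient mechanism guaranteeing $u_i(f(C))\ge\phi(U,M)$ for all $i$ and $C$ if and only if $\phi(U,M)\le\max(U,M)$ everywhere. The Nash rule achieves $\max(U,M)$.*

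Proposition 2 of [1] excludes the guarantee $U+M$. Theorem 4 excludes $U+\beta M$ for every $\beta>0$. It also shows that the best achievable multiple of $U+M$ is exactly $1/2$.

Call a mechanism *continuous* if each $u_i(f(\cdot))$ is continuous at every $C$ with $C_i>0$.

**Theorem 5 (characterization).**

*(a) For every $|A|\ge2$, there is a mechanism for all linear profiles that differs from the Nash rule and is efficient, decomposable, homogeneous, and satisfies* (CIC) *and* (P). *The same is true on the domain of approval profiles.*

*(b) Suppose $N$ includes a single-minded agent for each project (who may contribute zero). A homogeneous mechanism always selects a Nash outcome if and only if it is continuous, satisfies* (CIC), *and satisfies* (1) *for $E\ge0$, with $x=f(C)$ and $y=f(C+E)$.*

## 2. Proof of Theorem 1

We omit terms of weight zero from sums over agents. For linear utilities, the standard first-order conditions (see [1, Section 4]) are as follows. An allocation $x$ with $|x|=|C|$ is a Nash outcome if and only if all contributors have positive utility and
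$$\sum_i\frac{C_iu_{ia}}{u_i(x)}\le1\quad\text{for all }a,\qquad\text{with equality if }x_a>0. \tag{3}$$
In particular, a Nash outcome satisfies
$$u_i(x)\ge C_iu_i^*. \tag{4}$$

Put $C'=C+E$. Every agent with $C_i'>0$ has positive utility at both $x$ and $y$. Let $g_a=\sum_iC_i'u_{ia}/u_i(x)$. By Cauchy–Schwarz and (3) at $y$,
$$g_a^2\le\Big(\sum_i\frac{C_i'u_{ia}}{u_i(y)}\Big)\Big(\sum_i\frac{C_i'u_{ia}\,u_i(y)}{u_i(x)^2}\Big)\le\sum_i\frac{C_i'u_{ia}\,u_i(y)}{u_i(x)^2}.$$
Multiply by $x_a$ and sum over $a$:
$$\sum_ax_ag_a^2\le\sum_iC_i'\frac{u_i(y)}{u_i(x)}=g\cdot y.$$
By (3) at $x$, we have $g_a\le1+\sigma_a$, with equality if $x_a>0$. Hence
$$|x|+2\,\sigma\cdot x+\sum_ax_a\sigma_a^2\le|y|+\sigma\cdot y.$$
Since $|y|-|x|=\sum_iE_i=\sigma\cdot x$, this reads $\sum_ax_a\sigma_a^2\le\sigma\cdot(y-x)$, which is (1). ∎

This also gives a short proof of (CIC). If $u_i(x)>0$, use (P) and $u_i(w_i(x))\ge u_i^\circ$. If $u_i(x)=0$, use (4) at the new profile.

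## 3. Substitute utilities

A *substitute utility* is a nonzero, continuous, concave function $v:\mathbb R_+^A\to\mathbb R_+$, homogeneous of degree one, with the following two properties.

1. There is a set $A_v\subseteq A$ such that $v$ depends only on the coordinates in $A_v$, and is strictly increasing in each of them wherever $v>0$.
2. (Gross substitutes.) For $p\in\mathbb R_{>0}^{A_v}$, let $D(p)$ be the set of maximizers of $v$ on $\{d\in\mathbb R_+^{A_v}:p\cdot d\le1\}$. If $p\le p'$ and $d\in D(p)$, then some $d'\in D(p')$ has $d'_a\ge d_a$ for all $a$ with $p'_a=p_a$.

Linear utilities qualify. If some purchased project keeps its price, move to it all money previously spent on projects whose prices rose. Otherwise any $d'\in D(p')$ works.

CES utilities with $0\le\rho<1$ also qualify. With $\eta=1/(1-\rho)\ge1$, their demand is
$$d_a=\alpha_a^\eta p_a^{-\eta}\Big/\sum_{a'}\alpha_{a'}^\eta p_{a'}^{1-\eta},$$
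which is nondecreasing in the other prices.

Suppose $v(x)>0$. A *price vector of $v$ at $x$* is a vector $p\ge0$, vanishing outside $A_v$, such that
$$p\cdot x=1\qquad\text{and}\qquad v(z)\le v(x)\,(p\cdot z)\ \text{ for all }z\ge0.$$
Taking $z=x+e_a$ shows that $p_a>0$ for $a\in A_v$. The restriction of $x$ to $A_v$ belongs to $D(p)$.

For linear $v$, the vector $(v_a/v(x))_a$ is the smallest price vector. For CES utilities with $0\le\rho<1$, a price vector exists only if $x$ is positive on $A_v$. It then equals $\nabla\log v(x)$, so $p_ax_a=w(x)_a$.

The next lemma is the known description of Nash outcomes by Lindahl prices [7, 8].

**Lemma 6.** *At a Nash outcome $x$ for substitute utilities, the contributors have price vectors $p_j$ such that $\sum_jC_jp_{ja}\le1$ for all $a$, with equality if $x_a>0$. For linear agents we may take $p_{ja}=u_{ja}/u_j(x)$.*

*Proof.* Assume $C\ne0$. By homogeneity, $x$ maximizes $\sum_jC_j\log u_j(z)-|z|$ over $z\ge0$. Extend each $\log u_j$ by $-\infty$ outside the orthant. These functions are all finite on the open orthant. The sum rule [9, Theorem 23.8] therefore gives supergradients $p_j$ of $\log u_j$ at $x$ with $\sum_jC_jp_j=\mathbf 1$.

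Testing the supergradient inequality on positive multiples of $x$ gives $p_j\cdot x=1$. Testing it on $u_j(x)z/u_j(z)$ gives $u_j(z)\le u_j(x)(p_j\cdot z)$, first for positive $z$ and then for all $z\ge0$ by continuity. In particular $p_j\ge0$.

Now set the coordinates of $p_j$ outside $A_{u_j}$ to zero, and use the smallest price vector for linear agents. This preserves both properties and gives $\sum_jC_jp_j\le\mathbf 1$. Equality on the support follows from $\sum_jC_j\,p_j\cdot x=|x|$. ∎

**Lemma 7.** *Let $p$ and $q$ be price vectors of a substitute utility $v$ at $x$ and $y$. For every nonincreasing function $g:(0,\infty)\to\mathbb R$,*
$$\sum_{a\in A_v}g(q_a/p_a)\,(q_ay_a-p_ax_a)\ge0.$$

*Proof.* Restrict all vectors to $A_v$. Let $r<r'$ be consecutive values of the ratio $q_a/p_a$, and let $S=\{a:q_a/p_a\le r\}$. Since $q\cdot y=p\cdot x$, summation by parts reduces the claim to showing, for each such $S$, that
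$$\sum_{a\in S}q_ay_a\ge\sum_{a\in S}p_ax_a.$$

For $\tau\in(r,r')$, let $\pi^\tau$ be the coordinatewise maximum of $\tau p$ and $q$. It equals $\tau p$ on $S$ and $q$ elsewhere. The function
$$K(\tau)=\min\{\pi^\tau\cdot z:v(z)\ge1\}$$
is positive and concave on $(r,r')$. Fix a point $\tau$ where it is differentiable.

For each $d\in D(\pi^\tau)$, homogeneity shows that $K(\tau)d$ attains this minimum. Hence $K'(\tau)=K(\tau)\sum_{a\in S}p_ad_a$. It follows that all $d\in D(\pi^\tau)$ spend the same amount $\beta=\tau K'(\tau)/K(\tau)$ on $S$, and $1-\beta$ elsewhere.

Apply gross substitutes to $x/\tau\in D(\tau p)$ and $\tau p\le\pi^\tau$. This gives $\beta\ge\sum_{a\in S}p_ax_a$. Apply it to $y\in D(q)$ and $q\le\pi^\tau$. This gives $1-\beta\ge\sum_{a\notin S}q_ay_a$, that is, $\sum_{a\in S}q_ay_a\ge\beta$. ∎

For one family of functions $g$, this inequality passes from individuals to groups.

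**Lemma 8.** *Consider agents $j$ with substitute utilities, weights $C_j>0$, and price vectors $p_j$ at $x$ and $q_j$ at $y$. Put $P=\sum_jC_jp_j$ and $Q=\sum_jC_jq_j$. Then $P$ and $Q$ have the same support, and for $0<\theta\le1$,*
$$\sum_{a:P_a>0}\left[P_ay_a-\frac{(\theta x_a+(1-\theta)y_a)\,P_a^2}{(1-\theta)P_a+\theta Q_a}\right]\ge0. \tag{5}$$

*Proof.* Both supports equal $\bigcup_jA_{u_j}$. For a single agent of weight one, the bracket equals
$$\frac{\theta\,(q_ay_a-p_ax_a)}{1-\theta+\theta q_a/p_a},$$
so (5) follows from Lemma 7. Multiply these individual inequalities by $C_j$ and add them. The claim follows because, by Cauchy–Schwarz,
$$\frac{P_a^2}{(1-\theta)P_a+\theta Q_a}\le\sum_{j:p_{ja}>0}\frac{C_jp_{ja}^2}{(1-\theta)p_{ja}+\theta q_{ja}}.\qquad∎$$

## 4. Proof of Theorem 2

Put $\lambda=c/u(x)$ and $\mu=t/u(y)$, with $\lambda=0$ if $c=0$ and $\mu=0$ if $t=0$. Let $P$ and $Q$ be the contribution-weighted sums of the *other* agents' price vectors at $x$ and $y$. By Lemma 6,
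$$P_a\le1-\lambda u_a,\qquad Q_a\le1-\mu u_a,$$
and the first inequality is an equality if $x_a>0$. Thus
$$b_a=x_aP_a\ge0,\qquad |y|=|b|+t,\qquad \lambda u^*\le1,\qquad\mu u^*\le1.$$
If $b_a>0$, then $P_a$ and $Q_a$ are positive, and hence so are $1-\lambda u_a$ and $1-\mu u_a$.

Lemma 8 with $\theta=1$ gives
$$\sum_{a:b_a>0}b_a\frac{1-\lambda u_a}{1-\mu u_a}\ \le\ P\cdot y\ \le\ |y|-\lambda u(y)=|b|+(\mu-\lambda)u(y).$$
Define the nondecreasing function
$$\psi(\nu)=\sum_{a:b_a>0}\frac{b_au_a}{1-\nu u_a},\qquad 0\le\nu\le\max(\lambda,\mu).$$
The left side of the previous inequality equals $|b|+(\mu-\lambda)\psi(\mu)$. Therefore
$$(\mu-\lambda)\big(\psi(\mu)-u(y)\big)\le0. \tag{6}$$
Note also that $\psi(\lambda)=\sum_{a:b_a>0}x_au_a\le u(x)$.

For $t>0$, let $G(r)$ be the sum in the definition of $R_u(b,t)$. We have $u(y)\ge tu^*$ and $G(u(y))=\psi(\mu)/u(y)$.

**The case $t>c$.** It suffices to show $\psi(\mu)\le u(y)$. If $\mu>\lambda$, this is (6). Otherwise $0<\mu\le\lambda$, and
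$$u(y)=t/\mu>c/\lambda=u(x)\ge\psi(\lambda)\ge\psi(\mu).$$

**The case $t<c$.** If $t=0$, then $\mu=0<\lambda$, and (6) gives $u(y)\le\psi(0)=u(b)$.

Let $t>0$. If $\mu u^*=1$, then $u(y)=tu^*\le R_u(b,t)$. So assume $\mu u^*<1$. Since $G$ is strictly decreasing wherever it is finite and positive, it suffices to show $\psi(\mu)\ge u(y)$.

If $\mu<\lambda$, this is (6). If $\mu\ge\lambda$, then $\lambda u^*<1$, so $b$ and $x$ have the same support. Consequently
$$\psi(\mu)\ge\psi(\lambda)=u(x)=c/\lambda>t/\mu=u(y).$$

**Attainment.** Replace the other agents by single-minded agents with contributions $b_a$. We have $|x|=|b|+c$ and $b_a/x_a+\lambda u_a=1$ when $b_a>0$. When $b_a=0$, we have $\lambda u_a\le1$, with equality if $x_a>0$. By (3), $x$ is a Nash outcome at contribution $c$.

At $t=0$ the outcome is $b$. For $t>0$, write $R=R_u(b,t)$ and $\gamma=G(R)\le1$. Define
$$z_a=\frac{b_aR}{R-tu_a}\quad\text{if }b_a>0,$$
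and $z_a=0$ otherwise, with one exception. If $\gamma<1$, minimality forces $R=tu^*$, and finiteness of $G(R)$ forces $b_a=0$ whenever $u_a=u^*$. In that case, put $t(1-\gamma)$ on one such project.

In either case,
$$|z|=|b|+t\gamma+t(1-\gamma)=|b|+t,\qquad u(z)=R\gamma+t(1-\gamma)u^*=R.$$
For $b_a>0$ we have $b_a/z_a+tu_a/R=1$. For $b_a=0$ we have $tu_a/R\le1$, with equality if $z_a>0$. By (3), $z$ is a Nash outcome. ∎

For a newcomer with $u(x)>0$, implicit differentiation of $G(R)=1$ gives
$$R_u(x,\varepsilon)=u(x)+\varepsilon\,u(w(x))+O(\varepsilon^2).$$
So the conjectured bound is exactly the first-order part of the optimal one.

## 5. Proof of Theorem 3

Write $u=u_i$, and let $x$ and $y$ be Nash outcomes for $C$ and $C+\varepsilon e_i$.

**The case $\rho=1$.** By Theorem 2, $u(y)$ is at least what $i$ obtains when the others are replaced by single-minded agents. That instance is linear and has $x$ as a Nash outcome before the increase. Theorem 1 applied to it gives (P).

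**An inequality for $0\le\rho<1$.** Take price vectors $p_j$ at $x$ and $q_j$ at $y$ from Lemma 6. Let $P=\sum_jC_jp_j$ and $Q=\sum_jC_jq_j$, now summing over all original contributors. Put
$$s=\varepsilon q_i,\qquad \Delta_a=(1-s_a)y_a-x_a.$$
Then $Q_a\le1-s_a$ and $\sum_a\Delta_a=0$. We claim that
$$\sum_a\frac{\Delta_a}{1-\theta s_a}\ge0\qquad(0<\theta<1). \tag{7}$$

To see this, compare (5) term by term with $\theta\Delta_a/(1-\theta s_a)$. The latter is the value of the bracket in (5) at $P_a=1$, $Q_a=1-s_a$.

- If $x_a>0$, then $P_a=1$, and the bracket is nondecreasing in $Q_a$.
- If $x_a=0<P_a$, the bracket equals $\theta y_a/\big((1-\theta)/Q_a+\theta/P_a\big)$, which is nondecreasing in both $P_a$ and $Q_a$.
- If $P_a=0$, there is no term in (5). Here $x_a=0$, so $\Delta_a\ge0$.

This proves (7).

**The case $\rho=0$.** Subtract $\sum_a\Delta_a=0$ from (7), divide by $\theta$, and let $\theta\to0$. This gives $s\cdot\Delta\ge0$. Since $s_ay_a=\varepsilon\alpha_a$, we have $\Delta=y-(x+\varepsilon\alpha)$. Thus $q_i\cdot(x+\varepsilon\alpha)\le1$. By the definition of a price vector, $u(x+\varepsilon\alpha)\le u(y)$, which is (P).

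**The case $0<\rho<1$.** Consider single-minded agents with contributions $x_a$, together with one agent with utility $u$ and contribution $\varepsilon$. Let $z$ be a Nash outcome of this instance. By Lemma 6, $z$ is positive on $A_u$ and $z=x+\varepsilon w(z)$. We show that
$$u(y)\ge u(z)\ge u(x+\varepsilon w(x)).$$

Suppose $u(y)<u(z)$. By concavity of $\xi\mapsto\xi^\rho$,
$$z_a-x_a=\frac{\varepsilon\alpha_az_a^\rho}{u(z)^\rho}\le\frac{\varepsilon\alpha_az_a^\rho}{u(y)^\rho}\le s_ay_a+\rho s_a(z_a-y_a).$$
The first inequality is strict when $\alpha_a>0$. Rearranging gives
$$z_a-y_a\le-\frac{\Delta_a}{1-\rho s_a},$$
strictly for at least one $a$. Since $|z|=|y|$, summing contradicts (7) with $\theta=\rho$. Hence $u(y)\ge u(z)$.

Next let $r=\nabla\log u(z)$. On $A_u$ we have $x_a/z_a=1-\varepsilon r_a$. Thus the probability vector $w(x)$ is obtained from $w(z)$ by reweighting with $(1-\varepsilon r_a)^\rho$, a decreasing function of $r_a$. Chebyshev's sum inequality gives $r\cdot w(x)\le r\cdot w(z)$. Therefore
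$$r\cdot(x+\varepsilon w(x))\le r\cdot z=1.$$
As $r$ is a price vector at $z$, it follows that $u(x+\varepsilon w(x))\le u(z)$.

**Failure for $\rho<0$.** Let agent 1 have utility $(x_1^\rho+x_2^\rho)^{1/\rho}$ and contribute $1$. Let agent 2 have utility $x_1$, which is CES for every exponent. If agent 2 contributes nothing, the outcome is $(1/2,1/2)$.

If she contributes $\varepsilon>0$, the outcome $y$ is positive, and the first-order conditions give
$$y_2=\frac{y_2^\rho}{y_1^\rho+y_2^\rho}.$$
If $y_2\le1/2$, then $y_1>y_2$, so the right side exceeds $1/2$, a contradiction. Hence $y_2>1/2$ and $y_1<1/2+\varepsilon$. This violates (P), and even (CIC), for agent 2. ∎

## 6. Proof of Theorem 4

The Nash rule is efficient, and it guarantees $\max(U,M)$ by (CIC) and (4).

Conversely, suppose $\phi(U,M)>\max(U,M)$ for some $U,M$. Monotonicity and homogeneity give $\gamma:=\phi(1,1)>1$ and
$$\phi(\xi,1)\ge\gamma\min(\xi,1)\qquad(\xi\ge0).$$
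Choose an integer $k\ge1$ with $\gamma^{k-1}\phi(0,1)\ge\gamma$. Then choose a positive integer $L$ with $(L+k)/L<\gamma$.

Take $L+k$ agents. There is a common project, which all agents value at $1$. Each agent also has a personal project, which she values at $L$ and everyone else values at $0$. Suppose an efficient mechanism guarantees $\phi$. For $T\subseteq N$, let $X(T)$ be its spending on the common project when the members of $T$ contribute $1$ and all others contribute $0$.

If $|T|>L$, some $i\in T$ has an unfunded personal project. Otherwise we could move a small amount $\eta$ from each member's personal project to the common project, raising every member's utility by $(|T|-L)\eta>0$.

This agent $i$ has utility exactly $X(T)$. By abstaining she would obtain at least $X(T\setminus\{i\})$. Hence
$$X(T)\ge\phi\big(X(T\setminus\{i\}),L\big).$$

Starting from $N$, remove such agents one at a time. This yields sets $N=T_k\supset\dots\supset T_0$ with $|T_j|=L+j$. The numbers $\xi_j=X(T_j)/L$ satisfy $\xi_j\ge\phi(\xi_{j-1},1)$. By induction,
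$$\xi_j\ge\min\{\gamma,\ \gamma^{j-1}\phi(0,1)\}\qquad(1\le j\le k).$$
So $X(N)\ge\gamma L>L+k$, which exceeds the total contribution. ∎

## 7. Proof of Theorem 5

Nash outcomes are decomposable, since (3) gives $x=\sum_iC_iw_i(x)$. In the constructions below, we break ties by choosing the Nash outcome of least Euclidean norm. This selection is homogeneous and treats agents and projects symmetrically.

### Part (a): linear utilities

Put $k_i=\frac12\min_au_{ia}$, and apply the Nash rule to the shifted coefficients $\tilde u_{ia}=u_{ia}-k_i$. The shift changes neither the ranking of allocations of a given size nor the set of positively valued projects. The mechanism is therefore efficient, decomposable and homogeneous.

Let $x$ be its outcome, and suppose agent $i$ adds $\varepsilon$. If $u_i(x)=0$, then (4) applied to $\tilde u_i$ shows that her new utility is at least $\varepsilon(u_i^*-k_i)+\varepsilon k_i=\varepsilon u_i^*$.

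Otherwise, let $m$ and $V$ be the mean and variance of $u_{ia}$ under the probability vector $x/|x|$. Then $u_i(w_i(x))=m+V/m$. By Theorem 1 for the shifted utilities, her true utility increases by at least
$$\varepsilon\Big(m-k_i+\frac V{m-k_i}\Big)+\varepsilon k_i\ \ge\ \varepsilon\Big(m+\frac Vm\Big).$$
Thus (P) and (CIC) hold.

For $u_1=(1,0,\dots,0)$, $u_2=(1,3,\dots,3)$ and $C=(1,1)$, this mechanism spends $5/4$ on the first project. The Nash rule spends $3/2$.

### Part (a): approval utilities

Here (P) coincides with (CIC). Merge agents with the same approval set, so that a profile is a vector $(C_S)$ indexed by the nonempty sets $S\subseteq A$. Write $x(S)=\sum_{a\in S}x_a$.

Let $\Omega$ be the open cone on which all $C_S>0$. On $\Omega$, the Nash outcome $x$ is unique and positive, and it solves
$$\sum_TC_T\mathbf 1_T/x(T)=\mathbf 1.$$
The matrix $H=\sum_TC_T\mathbf 1_T\mathbf 1_T^\top/x(T)^2$ is positive definite. By the implicit function theorem, $x$ is smooth in $C$, and
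$$\frac{\partial x(S)}{\partial C_S}=\frac{\mathbf 1_S^\top H^{-1}\mathbf 1_S}{x(S)}.$$

For $S\ne A$, let $\xi$ agree with $x$ on $S$ and vanish elsewhere. Then
$$\xi^\top H\xi=\sum_TC_T\Big(\frac{x(S\cap T)}{x(T)}\Big)^2<\sum_TC_T\frac{x(S\cap T)}{x(T)}=x(S),$$
where strictness comes from $T=A$. Cauchy–Schwarz gives $x(S)^2\le(\mathbf 1_S^\top H^{-1}\mathbf 1_S)(\xi^\top H\xi)$. Hence
$$\partial x(S)/\partial C_S>1\quad\text{on }\Omega,\text{ for all }S\ne A. \tag{8}$$

Let $h=\sum_SC_S\mathbf 1_S/|S|$ be the outcome of splitting each contribution equally among the approved projects. There is $C^0\in\Omega$ at which $h\ne x$. Indeed, take $C_{\{a\}}=C_A=1$ and let all other contributions tend to zero. Then $h_a\to1+1/|A|\le3/2$, whereas (3) gives $x_a\ge|x|/(|x|-1)\to2$.

Choose a smooth function $\chi$ from the simplex $\{C\ge0:|C|=1\}$ to $[0,1]$ that has compact support in the relative interior and is positive at $C^0/|C^0|$. By averaging, we may take it to be invariant under permutations of the projects. For $0<\eta<1$, define
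$$f(C)=x+\eta\,\chi(C/|C|)\,(h-x)\quad\text{on }\Omega,$$
and let $f$ be the Nash rule elsewhere.

This mechanism is homogeneous and differs from the Nash rule at $C^0$. It is decomposable because $x$ and $h$ are. It is efficient because on $\Omega$ each project has a single-minded contributor, which makes every allocation efficient.

It remains to check (CIC), which is trivial for $S=A$. The partial derivatives of $f$ on $\Omega$ are homogeneous of degree zero. By (8) and compactness of the support of $\chi$, for small enough $\eta$ we have
$$\partial f(C)(S)/\partial C_S>1\quad\text{on }\Omega,\text{ for all }S\ne A.$$
Now vary $C_S$ with the other contributions fixed. If one of those is zero, $f$ is the Nash rule throughout. Otherwise, $f$ is the Nash rule near $C_S=0$, and the derivative bound applies for all $C_S>0$. In both cases (CIC) holds.

### Part (b)

Every Nash selection satisfies (1) and (CIC). For continuity, let $C^k\to C$, and let $x$ be any limit point of the corresponding Nash outcomes. By (4), $u_i(x)>0$ whenever $C_i>0$. Drop the other agents' terms from the inequalities in (3) and pass to the limit. The resulting inequalities are tight on the support of $x$, because $|x|=|C|$. So $x$ is a Nash outcome for $C$. Since contributors' Nash utilities are unique, continuity follows.

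Conversely, let $f$ have the stated properties. First suppose that all $C_i>0$, and put $x=f(C)$. By (CIC), every agent has positive utility. Because of the single-minded agents, $x$ has full support.

Apply (1) with $E=C$. Homogeneity gives $y=2x$, so $\sum_ax_a\sigma_a^2\le|C|$. Since $\sigma\cdot x=|x|=|C|$, we obtain
$$\sum_ax_a(\sigma_a-1)^2\le0.$$
Thus $\sigma_a=1$ for all $a$, which is (3). So $x$ is a Nash outcome.

An arbitrary profile $C$ is a limit of positive profiles. By continuity of $f$ and of the Nash rule, $f(C)$ gives every contributor her Nash utility. It is therefore a Nash outcome. ∎
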